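\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remsthm}[thm]{Remarks on Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title[Brunn--Minkowski and isodiametric inequalities for spacelike area]
{Brunn--Minkowski and quantitative isodiametric inequalities for spacelike area in Minkowski spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The area of a spacelike hypersurface in Minkowski spacetime cannot be bounded in terms of the area of its boundary. We show that spacelike area nevertheless obeys the Brunn--Minkowski inequality: the Minkowski sum of two compact achronal sets of areas $A_0$ and $A_1$ contains an achronal set of area at least $(A_0^{1/n}+A_1^{1/n})^n$. Combining this with a sharp entropy--variance inequality on achronal sets, we prove that flat balls uniquely maximize area among achronal hypersurfaces whose boundary has a given spacelike diameter. We also establish stability of this isodiametric inequality modulo the Poincar\'e group, with the optimal exponent. The results need no ambient cone, no slope bound and no curvature or regularity assumption, and they hold for any number of time dimensions.
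\end{abstract}

\maketitle

\section{Introduction and main results}

In Euclidean space, the isoperimetric inequality and the isodiametric inequality both follow from the Brunn--Minkowski inequality, and both are known in sharp quantitative form \cite{FMP08,MPP14}. This paper asks how much of this picture holds for the area of spacelike hypersurfaces in Minkowski spacetime.

The Lorentzian isoperimetric inequalities of Bahn and Ehrlich \cite{BE99} and of Cavalletti and Mondino \cite{CM25} bound the area of an achronal hypersurface by the spacetime volume between it and a reference point or reference set in its past. Lange and Peteranderl \cite{LP25} proved optimal stability estimates for them in Minkowski cones. Without such a reference set, the natural problem is to bound the area of a hypersurface in terms of its boundary. As recalled in \cite{LP25}, the area of the boundary cannot serve this purpose. In fact, the Euclidean isoperimetric inequality already fails for smooth perturbations of a flat ball; see Subsection~\ref{sub:sharp}. Positive results are known under additional assumptions. Tsai and Wang \cite{TW22} treat maximal submanifolds, with a constant depending on a slope bound, and Le \cite{Le23} treats hypersurfaces whose boundary lies on a light cone or a hyperboloid.

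We show that, unlike the isoperimetric inequality, the Brunn--Minkowski and isodiametric inequalities hold for \emph{all} compact achronal sets, with their Euclidean constants.

Our proofs do not depend on the number of time dimensions, so we work in $\R^{n,m}=\R^n\times\R^m$, $n,m\geq1$, with
\[
\langle (x,t),(x',t')\rangle\coloneqq x\cdot x'-t\cdot t'\,,\qquad q(u)\coloneqq\langle u,u\rangle\,,\qquad \pr(x,t)\coloneqq x\,.
\]
Minkowski spacetime is the case $m=1$. A set $S$ is \emph{achronal} if $q(u-v)\geq0$ for all $u,v\in S$. A closed achronal set is the graph of a $1$-Lipschitz map $f$ over $\pr S$, and its \emph{area} is
\[
A(S)\coloneqq\int_{\pr S}J(Df)\dd x\,,\qquad J(P)\coloneqq\sqrt{\det(I-P^TP)}\,.
\]
We write $\mu_S$ for the corresponding measure on $S$, $B$ for the closed unit ball of $\R^n$, and $\omega_n$ for its volume. A \emph{flat ball} is a closed ball in a spacelike affine $n$-plane. For a nonempty compact set $E\subset\R^{n,m}$, let
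\[
W(E)\coloneqq\sup\{A(S)\mid S\subset E\text{ compact and achronal}\}
\]
be its maximal area. Our first main result is the following.

\begin{thm}[Brunn--Minkowski inequality for spacelike area]\label{thm:BM}
Let $S_0,S_1\subset\R^{n,m}$ be nonempty, compact and achronal. Then $S_0+S_1$ contains a compact achronal set $S$ with
\[
A(S)^{\frac1n}\geq A(S_0)^{\frac1n}+A(S_1)^{\frac1n}\,.
\]
Consequently, all nonempty compact sets $E_0,E_1\subset\R^{n,m}$ satisfy
\begin{equation}\label{eq:BM}
W(E_0+E_1)^{\frac1n}\geq W(E_0)^{\frac1n}+W(E_1)^{\frac1n}\,.
\end{equation}
\end{thm}

\addtocounter{thm}{-1}
\begin{remsthm}
(i) On subsets of $\R^n\times\{0\}$, the functional $W$ is Lebesgue measure and \eqref{eq:BM} is the classical inequality. Equality holds in \eqref{eq:BM} whenever $E_0$ and $E_1$ are homothetic convex sets, of any dimension.

(ii) The Lorentzian Brunn--Minkowski inequalities in \cite{BE99,CM24} concern spacetime volume. Theorem~\ref{thm:BM} concerns area. The sum $S_0+S_1$ is in general not achronal, and the task is to select a large achronal subset of it.
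\end{remsthm}

Taking $E_1$ to be a small flat ball gives an isoperimetric inequality in which the boundary area is replaced by a Minkowski content. For $E\subset\R^n\times\{0\}$, it is the Euclidean one.

\begin{cor}\label{cor:iso}
Every compact set $E\subset\R^{n,m}$ with $W(E)>0$ satisfies
\[
\liminf_{\varepsilon\downarrow0}\frac{W(E+\varepsilon B\times\{0\})-W(E)}{\varepsilon}\geq n\,\omega_n^{\frac1n}\,W(E)^{\frac{n-1}n}\,.
\]
\end{cor}

The left side depends on an observer. Our second main result is a Poincar\'e invariant bound in terms of the \emph{spacelike diameter}
\[
\diam S\coloneqq\max_{u,v\in S}\sqrt{q(u-v)}\,.
\]

\begin{thm}[Isodiametric inequality]\label{thm:diam}
Every nonempty compact achronal set $S\subset\R^{n,m}$ satisfies
\[
A(S)\leq\omega_n\left(\frac{\diam S}{2}\right)^n.
\]
If $\diam S>0$, then equality holds if and only if $S$ is a flat ball.
\end{thm}

\addtocounter{thm}{-1}
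\begin{remsthm}
(i) We have $\diam S=\diam\partial S$; see Lemma~\ref{lem:basic}, (ii). Hence the theorem bounds the area of every achronal hypersurface spanning a given boundary in terms of that boundary alone. In particular, it applies to the solutions of the Lorentzian Plateau problem \cite{BS82}.

(ii) The theorem does not follow by applying the Euclidean inequality to $\pr S$, because projecting increases the diameter as well as the area.
\end{remsthm}

The isodiametric inequality is stable. For a compact achronal set $S$ with $\diam S\leq2$, define the \emph{deficit} and the \emph{asymmetry} by
\begin{align*}
\delta(S)&\coloneqq1-\frac{A(S)}{\omega_n}\,,\\
\alpha(S)&\coloneqq\inf\left\{\big\|J(Df)\mathbf 1_{\pr S}-\mathbf 1_B\big\|_{L^1(\R^n)}+\Big(\int_S\big(|t|^2+|Df|^2\big)\dd\mu_S\Big)^{\frac12}\right\}.
\end{align*}
The infimum is taken over all \emph{frames}, that is, over all coordinates $(x,t)$ obtained from the standard ones by an affine isometry of $\R^{n,m}$. The first term is a Fraenkel asymmetry, and the second measures the deviation of $S$ from a plane.

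\begin{thm}[Stability for the isodiametric inequality]\label{thm:stab}
Let $n\geq2$. There is a constant $C=C(n,m)$ such that every nonempty compact achronal set $S\subset\R^{n,m}$ with $\diam S\leq2$ satisfies
\[
\alpha(S)^2\leq C\,\delta(S)\,.
\]
The exponent $2$ is optimal.
\end{thm}

Besides Theorem~\ref{thm:BM}, the proof of Theorem~\ref{thm:diam} uses a functional inequality of independent interest. Let $\mu=\rho\,\mu_S$ be a probability measure with finite second moments on a closed achronal set $S$. Its variance, entropy and entropy power are
\[
\Var(\mu)\coloneqq\frac12\iint q(u-v)\dd\mu(u)\dd\mu(v)\,,\quad h(\mu)\coloneqq-\int\log\rho\dd\mu\,,\quad N(\mu)\coloneqq\frac{e^{2h(\mu)/n}}{2\pi e}\,.
\]
Time coordinates enter the variance with a negative sign, so a lower bound for it does not follow from the Euclidean one.

\begin{thm}[Entropy--variance inequality]\label{thm:ent}
Every such measure satisfies
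\[
\Var(\mu)\geq nN(\mu)\,.
\]
If $h(\mu)$ is finite, then equality holds if and only if $\mu$ is an isotropic Gaussian measure on a spacelike affine $n$-plane.
\end{thm}

\subsection{Comparison with earlier work}

The relation between optimal transport and spacelike submanifolds was developed by Kim, McCann and Warren \cite{KMW10}; see \cite{KS22} for martingale transport with an indefinite quadratic cost. In \cite{KMW10}, a spacelike set arises as the support of a plan. In our proof of Theorem~\ref{thm:BM}, the two \emph{marginals} live on spacelike sets. The argument adapts McCann's proof of the Brunn--Minkowski inequality \cite{Mc97} and uses Minty's parametrization as in \cite{MPW12}. The new point is that the timelike components of the transport have a favorable sign.

The closest earlier result is due to Chen, Li, Xi and Xu \cite[Lemma~4.1]{CLXX26}. On the way to a many-body Blaschke--Santal\'o inequality, they use maximal graphs to prove that an \emph{origin-symmetric} achronal subset of $\{q\leq1\}$ has area at most $\omega_n$. This is the inequality of Theorem~\ref{thm:diam} for centrally symmetric sets. Theorem~\ref{thm:BM} is what allows us to remove the symmetry. Proposition~\ref{prp:ball} gives a different proof of their estimate, under a barycenter condition and with the equality case.

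For $m=n$, the graph of a Brenier map is achronal for the form $x\cdot y$. In this case Theorem~\ref{thm:ent} is the entropic form of the functional Blaschke--Santal\'o inequality due to Fathi \cite{Fa18}. Our proof is a second variation under linear tilts, which is an infinitesimal version of Eldan's stochastic localization \cite{El13}. For related probabilistic and variational approaches to Blaschke--Santal\'o inequalities, see \cite{CFM24,CKLR24}.

The proof of Theorem~\ref{thm:stab} follows the strategy of Bianchi and Egnell \cite{BE91}, which combines compactness with a local analysis. It uses the Euclidean result of Maggi, Ponsiglione and Pratelli \cite{MPP14}. Finally, different inequalities, for closed submanifolds of codimension two, are studied in \cite{HMZ26,WW26}.

\subsection{Structure of the paper}
Section~\ref{sec:prel} collects facts on achronal sets. Theorem~\ref{thm:BM} is proved in Section~\ref{sec:BM}, and Theorems~\ref{thm:ent} and \ref{thm:diam} in Section~\ref{sec:diam}. Section~\ref{sec:stab} contains the proof of Theorem~\ref{thm:stab} and the examples.

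\subsection{Sharpness of the results and open problems}
The constants in Theorems~\ref{thm:BM}, \ref{thm:diam} and \ref{thm:ent} and the exponent in Theorem~\ref{thm:stab} are optimal. The constant in Theorem~\ref{thm:stab} comes from a compactness argument and is not explicit. We do not classify the equality cases in \eqref{eq:BM}. All our results concern flat space, and it would be interesting to know whether Theorem~\ref{thm:diam} holds in anti-de Sitter space.

\section{Preliminaries}\label{sec:prel}

\subsection{Achronal sets and their area}
In a given frame, $|\cdot|$ denotes the Euclidean or Hilbert--Schmidt norm, and $\|\cdot\|$ the operator norm. For a set in $\R^n$, $|\cdot|$ denotes Lebesgue measure. A subspace is \emph{spacelike} if $q$ is positive definite on it. The orthogonal complement of a spacelike $n$-plane is negative definite.

Let $S$ be closed and achronal. By Kirszbraun's theorem, its graph map $f$ extends to a $1$-Lipschitz map on $\R^n$. The differential $Df$ is independent of the extension almost everywhere on $\pr S$. We have $0\leq J(Df)\leq1$, and $J(Df)>0$ exactly where $\|Df\|<1$. Thus the tangent plane of $S$ is spacelike $\mu_S$-almost everywhere.

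Let $F:E\to S$ be Lipschitz, where $E\subset\R^n$ is compact. By achronality, the Gram matrix $G_F\coloneqq(\langle\partial_iF,\partial_jF\rangle)_{i,j}$ is positive semidefinite almost everywhere on $E$. We set $J_F\coloneqq\sqrt{\det G_F}$. Almost everywhere, $J_F$ vanishes where $\det D(\pr F)=0$ and equals $J(Df\circ\pr F)\,|\det D(\pr F)|$ elsewhere. The Euclidean area formula \cite{EG15} therefore gives
\begin{equation}\label{eq:area}
\mu_S(F(E))\leq\int_EJ_F\dd x\,,\qquad\text{with equality if $F$ is injective.}
\end{equation}
In particular, $\mu_S$ does not depend on the frame.

For compact $S$, let $\partial S$ be the part of $S$ over the boundary of $\pr S$. For a hypersurface with boundary, this is the usual boundary.

\begin{lem}\label{lem:basic}
Let $S$ be nonempty, compact and achronal.
\begin{enumerate}
\item[(i)] The compact sets
\[
S^{(k)}\coloneqq\{u\in S\mid|u-v|^2\leq k\,q(u-v)\text{ for all }v\in S\}
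\]
increase with $k$, and their union has full $\mu_S$-measure.
\item[(ii)] We have $\diam S=\diam\partial S$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $f$ be differentiable at $x\in\pr S$ with $\|Df(x)\|<1$. There are $r>0$ and $\lambda<1$ with $|f(y)-f(x)|\leq\lambda|y-x|$ for $|y-x|\leq r$. For $|y-x|>r$, it follows that $|f(y)-f(x)|\leq|y-x|-(1-\lambda)r$. Since $\pr S$ is bounded, there is $\lambda'<1$ with $|f(y)-f(x)|\leq\lambda'|y-x|$ for all $y\in\pr S$. So $(x,f(x))\in S^{(k)}$ for large $k$.

(ii) As $f$ is $1$-Lipschitz, $|x-y|^2-|f(x)-f(y)|^2$ does not decrease when $x$ moves along a ray away from $y$. Move $x$ in this way to the boundary of $\pr S$, and then do the same with $y$.
\end{proof}

\subsection{Adapted frames and entropy}
The following choice of frame is used twice: in the proof of Theorem~\ref{thm:ent}, and to deal with the non-compactness of the Lorentz group.

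\begin{lem}\label{lem:frame}
Let $\mu\ll\mu_S$ be a probability measure with finite second moments on a closed achronal set $S$. Then there is a frame in which $\mu$ has mean zero and a diagonal covariance matrix.
\end{lem}

\begin{proof}
Place the origin at the mean of $\mu$, and let $L$ be the smallest linear subspace with $\mu(L)=1$. Since $\mu_S(S\cap L)>0$, the set $\pr(S\cap L)$ has a density point at which $f$ is differentiable with $\|Df\|<1$. The tangent plane $T$ at this point is a spacelike $n$-plane in $L$. So $L=T\oplus(L\cap T^\perp)$ is nondegenerate and $L^\perp$ is negative definite.

By minimality of $L$, the form $(a,b)\mapsto\int\langle a,u\rangle\langle b,u\rangle\dd\mu(u)$ is positive definite on $L$. Hence $L$ has a basis that is orthogonal for this form and orthonormal for $\langle\cdot,\cdot\rangle$. We complete it with an orthonormal basis of $L^\perp$.
\end{proof}

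We call such a frame \emph{adapted} to $\mu$. We denote the diagonal entries of the covariance matrix by $c_1,\dots,c_{n+m}$, where the first $n$ belong to $x_1,\dots,x_n$.

Let $\mu=\rho\,\mu_S$. The entropy $h(\mu)\in[-\infty,\infty)$ is well defined, because $-\rho\log\rho\leq\rho|x|^2+e^{-|x|^2}$. The projection $\pr_*\mu$ has Lebesgue density $\rho J(Df)$. Since Gaussians uniquely maximize the usual entropy for given variances of the coordinates,
\begin{equation}\label{eq:entproj}
h(\mu)=h(\pr_*\mu)+\int\log J(Df)\dd\mu\leq\frac12\sum_{i=1}^n\log(2\pi e\,c_i)\,.
\end{equation}
Equality forces $\pr_*\mu$ to be Gaussian and $J(Df)=1$ almost everywhere on $\R^n$. In that case $f$ is constant.

\subsection{Upper semicontinuity of the area}
For $m=1$, the next lemma follows from the concavity of $J$; cf.~\cite{BS82}. In general we use the standard calibration of a spacelike plane.

\begin{lem}\label{lem:usc}
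If compact achronal sets $S_j$ converge to $S$ in Hausdorff distance, then $\limsup_j\int\varphi\dd\mu_{S_j}\leq\int\varphi\dd\mu_S$ for every continuous $\varphi\geq0$.
\end{lem}

\begin{proof}
Let $\|P\|\leq1$ and $\|Q\|<1$. Orthogonal projection onto the graph of $Q$ does not decrease $q$. Applied to vectors in the graph of $P$, this says
\[
I-P^TP\leq(I-Q^TP)^T(I-Q^TQ)^{-1}(I-Q^TP)\,.
\]
As $\det(I-Q^TP)>0$, we obtain $J(P)\leq\det(I-Q^TP)/J(Q)$.

We may assume that the extended graph maps $f_j$ converge locally uniformly to an extension $f$ of the graph map of $S$. Let $K$ be a compact neighborhood of $\pr S$, let $\psi(x)=\varphi(x,f(x))$, and take $Q=\lambda Df$ with $0<\lambda<1$. The function $\det(I-Q^TP)$ is an affine combination of minors of $P$. The minors of $Df_j$ converge weakly-$*$ to those of $Df$ \cite[Chapter~8]{Da08}. Hence
\[
\limsup_j\int\varphi\dd\mu_{S_j}\leq\int_K\psi\,\frac{\det(I-\lambda Df^TDf)}{J(\lambda Df)}\dd x\leq\int_K\psi\,J(\lambda Df)\dd x\,.
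\]
Now let $\lambda\to1$ and let $K$ shrink to $\pr S$.
\end{proof}

\section{The Brunn--Minkowski inequality}\label{sec:BM}

\subsection{Optimal transport between achronal sets}
Let $S_0,S_1$ be compact achronal sets with areas $A_0,A_1>0$. Let $\gamma$ maximize $\int\langle u,v\rangle\dd\gamma(u,v)$ among all couplings of $\mu_{S_0}/A_0$ and $\mu_{S_1}/A_1$. The cost is continuous and the sets are compact, so a maximizer exists and its support $\Gamma$ is cyclically monotone \cite[Theorems~4.1 and 5.10]{Vi09}. This means that
\begin{equation}\label{eq:cyc}
\sum_{i=1}^\ell\langle u_i,v_i-v_{i+1}\rangle\geq0\qquad\text{for all }(u_i,v_i)\in\Gamma\,,\text{ where }v_{\ell+1}=v_1\,.
\end{equation}
Let $Z\subset S_0+S_1$ and $\nu$ be the images of $\Gamma$ and $\gamma$ under $(u,v)\mapsto u+v$.

\begin{prp}\label{prp:OT}
The set $Z$ is compact and achronal, and
\[
\nu\leq\big(A_0^{\frac1n}+A_1^{\frac1n}\big)^{-n}\mu_Z\,.
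\]
\end{prp}

\begin{proof}
\emph{Step 1: Parametrization.} For $(u,v),(u',v')\in\Gamma$, the case $\ell=2$ of \eqref{eq:cyc} gives $\langle u-u',v-v'\rangle\geq0$. With $w=u+v$ and $w'=u'+v'$, we get
\begin{equation}\label{eq:minty}
q(w-w')\geq q(u-u')+q(v-v')\geq0\,.
\end{equation}
So $Z$ is achronal. Let $g$ be its graph map.

Set $\Gamma_k=\Gamma\cap(S_0^{(k)}\times S_1^{(k)})$. By Lemma~\ref{lem:basic}, (i), $\gamma(\Gamma_k)\to1$. On $\Gamma_k$, \eqref{eq:minty} yields
\[
|u-u'|^2+|v-v'|^2\leq k\,q(w-w')\leq k\,|\pr w-\pr w'|^2\,.
\]
Hence there are a compact set $E_k\subset\R^n$ and Lipschitz maps $U:E_k\to S_0$ and $V:E_k\to S_1$ with
\[
\Gamma_k=\{(U(x),V(x))\mid x\in E_k\}\,,\qquad U(x)+V(x)=(x,g(x))\,.
\]

\emph{Step 2: The Jacobian inequality.} We claim that
\begin{equation}\label{eq:jac}
J_U^{\frac1n}+J_V^{\frac1n}\leq J(Dg)^{\frac1n}\qquad\text{almost everywhere on }E_k\,.
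\end{equation}
Fix a density point $x$ of $E_k$ at which $g$ and Lipschitz extensions of $U$ and $V$ are differentiable. Set $b(a,a')=\langle DU\,a,DV\,a'\rangle$.

Given $a_1,\dots,a_\ell\in\R^n$, there are points $x+\varepsilon a_i+o(\varepsilon)$ in $E_k$. Insert their images under $(U,V)$ in \eqref{eq:cyc}, and note that the sum is unchanged if we subtract $U(x)$ from each $u_i$. Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$ gives $\sum_ib(a_i,a_i-a_{i+1})\geq0$. For $\ell=2$, this says that $b(a,a)\geq0$. Taking finer and finer polygons along the curve $\theta\mapsto a\cos\theta+a'\sin\theta$, we find $b(a',a)-b(a,a')\geq0$ for all $a,a'$. So $b$ is symmetric and positive semidefinite.

By \eqref{eq:minty}, $G_U+G_V\leq G_{U+V}$. If $J(Dg)=0$, then $J_U=J_V=0$ and \eqref{eq:jac} holds. Otherwise the image $T$ of $DU+DV$ is a spacelike $n$-plane. Choose a basis of $\R^n$ in which $G_{U+V}=I$, and use $DU+DV$ to identify $\R^n$ with $T$. With respect to $T\oplus T^\perp$, we can write
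\[
DU=(M,L)\,,\qquad DV=(I-M,-L)\,.
\]
Since $T^\perp$ is negative definite, the matrix $K$ of the form $-\langle L\,\cdot,L\,\cdot\rangle$ is symmetric and positive semidefinite. We have
\[
G_U=M^TM-K\,,\quad G_V=(I-M)^T(I-M)-K\,,\quad b=M^T(I-M)+K\,.
\]
The symmetry of $b$ shows that $M$ is symmetric. Then $M=G_U+b\geq0$ and $I-M=G_V+b\geq0$. Moreover, $0\leq G_U\leq M^2$ and $0\leq G_V\leq(I-M)^2$. Therefore
\[
\frac{J_U^{1/n}+J_V^{1/n}}{J(Dg)^{1/n}}\leq(\det M)^{\frac1n}+\det(I-M)^{\frac1n}\leq1\,,
\]
where the last step is the inequality between geometric and arithmetic means. This proves \eqref{eq:jac}.

\emph{Step 3: The density bound.} Let $\nu_k$ be the image of $\gamma|_{\Gamma_k}$ under $(u,v)\mapsto\pr(u+v)$. For compact $E\subset E_k$, the first marginal of $\gamma$ and \eqref{eq:area} give
\[
\nu_k(E)\leq\frac{\mu_{S_0}(U(E))}{A_0}\leq\frac1{A_0}\int_EJ_U\dd x\,.
\]
The same holds for $V$ and $A_1$. So $\nu_k$ has a Lebesgue density $\sigma$ with $A_0\sigma\leq J_U$ and $A_1\sigma\leq J_V$. By \eqref{eq:jac},
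\[
\big(A_0^{\frac1n}+A_1^{\frac1n}\big)^n\sigma\leq J(Dg)\,.
\]
Letting $k\to\infty$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BM} and Corollary \ref{cor:iso}}
If one of the two areas vanishes, we take for $S$ a translate of the other set. Otherwise we take $S=Z$ and compare total masses in Proposition~\ref{prp:OT}. Taking suprema gives \eqref{eq:BM}. The corollary follows from \eqref{eq:BM} and $W(\varepsilon B\times\{0\})=\varepsilon^n\omega_n$. \qed

\section{The isodiametric inequality}\label{sec:diam}

\subsection{Proof of Theorem \ref{thm:ent}}
Set $\mathcal F\coloneqq\Var-nN$. The key observation is that local minimizers of $\mathcal F$ are flat.

\begin{lem}\label{lem:tilt}
Let $\mu$ be as in Theorem~\ref{thm:ent}, with finite entropy. Suppose that $\mathcal F(\mu)\leq\mathcal F((1+\varphi)\mu)$ for all Borel functions $\varphi$ with $|\varphi|\leq1/2$ and $\int\varphi\dd\mu=0$. Then $\mu$ is an isotropic Gaussian measure on a spacelike affine $n$-plane.
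\end{lem}

\begin{proof}
We work in a frame adapted to $\mu$. Let $\varphi$ be bounded with mean zero, and set
\[
\mu_\pm=(1\pm\varepsilon\varphi)\mu\,,\qquad b=\int\varphi(u)\,u\dd\mu(u)\,.
\]
The means of $\mu_\pm$ are $\pm\varepsilon b$. Hence, as $\varepsilon\to0$,
\begin{align*}
\tfrac12\big(\Var(\mu_+)+\Var(\mu_-)\big)&=\Var(\mu)-\varepsilon^2q(b)\,,\\
\tfrac12\big(h(\mu_+)+h(\mu_-)\big)&=h(\mu)-\frac{\varepsilon^2}2\int\varphi^2\dd\mu+O(\varepsilon^4)\,.
\end{align*}
By minimality and the convexity of the exponential function,
\[
0\leq\tfrac12\big(\mathcal F(\mu_+)+\mathcal F(\mu_-)\big)-\mathcal F(\mu)\leq\varepsilon^2\Big(N(\mu)\int\varphi^2\dd\mu-q(b)\Big)+O(\varepsilon^4)\,.
\]
So $q(b)\leq N(\mu)\int\varphi^2\dd\mu$. By density, this holds for all $\varphi\in L^2(\mu)$ with mean zero.

Take $\varphi=x_i$ with $i\leq n$. Because the frame is adapted, $b$ is $c_i$ times the $i$-th basis vector and has no time component. We obtain $c_i^2\leq N(\mu)c_i$, and thus $c_i\leq N(\mu)$. Now \eqref{eq:entproj} gives
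\[
h(\mu)\leq\frac12\sum_{i=1}^n\log(2\pi e\,c_i)\leq\frac n2\log(2\pi eN(\mu))=h(\mu)\,.
\]
Hence all $c_i$ with $i\leq n$ are equal, $\pr_*\mu$ is Gaussian, and $f$ is constant.
\end{proof}

We now prove the theorem, first for compact $S$. Extend $\mathcal F$ to all probability measures on $S$ by setting $N(\mu)=0$ if $\mu$ is not absolutely continuous with respect to $\mu_S$. Under weak convergence, $\Var$ is continuous. Since $\mu_S$ is finite, $h$ is upper semicontinuous. So $\mathcal F$ has a minimizer $\mu$.

By achronality, $\Var(\mu)\geq0$. If $\mathcal F(\mu)<0$, then $N(\mu)>0$, so $\mu$ has finite entropy. By Lemma~\ref{lem:tilt} it is Gaussian, which is impossible on a compact set. Hence $\mathcal F\geq0$.

For closed $S$, apply this to the normalized restrictions of $\mu$ to large balls. Their variances and entropies converge to those of $\mu$. If equality holds and $h(\mu)$ is finite, then $\mu$ minimizes $\mathcal F$ and Lemma~\ref{lem:tilt} applies. The converse is a direct computation. \qed

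\subsection{An area bound for centered achronal sets}
We pass from Gaussians to balls by adding two space dimensions, as in Archimedes' theorem on the sphere and the cylinder.

\begin{prp}\label{prp:ball}
Let $Z\subset\{q\leq1\}$ be compact and achronal, and let $a>0$. Let $\nu$ be a probability measure with mean zero and $\nu\leq\mu_Z/a$. Then $a\leq\omega_n$. If $a=\omega_n$, then $\supp\nu$ is a flat unit ball centered at the origin.
\end{prp}

\begin{proof}
For $\mu_Z$-almost every $z$, decompose $z=z^\top+z^\perp$ with respect to the spacelike tangent plane of $Z$ at $z$. Then $q(z^\perp)\leq0$. Almost everywhere on $Z\cap\{q=1\}$, the tangential derivative of $q$ vanishes. There $z^\top=0$ and thus $q(z)\leq0$, which shows that this set is $\mu_Z$-null.

Set $s(z)=\sqrt{1-q(z)}$ and define
\[
\Phi(z,\theta,r)\coloneqq r\,\big(z,s(z)e^{i\theta}\big)\in\R^{n,m}\oplus\R^2=\R^{n+2,m}
\]
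for $z\in Z$, $\theta\in\R/2\pi\mathbb Z$ and $r\geq0$. Then $q(\Phi)=r^2$. For $z,z'\in Z$, achronality gives
\[
\langle z,z'\rangle+s(z)s(z')\leq\frac{q(z)+q(z')}2+\frac{s(z)^2+s(z')^2}2=1\,.
\]
Hence $q(\Phi(z,\theta,r)-\Phi(z',\theta',r'))\geq(r-r')^2$, and the image $\hat Z$ of $\Phi$ is a closed achronal cone.

Where $r>0$ and $s>0$, the map $\Phi$ is injective and locally Lipschitz. It pulls $q$ back to
\[
\mathrm dr^2+r^2\big(q|_{TZ}+\mathrm ds^2+s^2\mathrm d\theta^2\big)\,,\qquad\mathrm ds=-\frac{\langle z^\top,\cdot\rangle}s\,.
\]
So its Jacobian with respect to $\mathrm d\mu_Z\,\mathrm d\theta\,\mathrm dr$ is
\[
r^{n+1}\sqrt{s^2+q(z^\top)}=r^{n+1}\sqrt{1-q(z^\perp)}\geq r^{n+1}\,.
\]

Let $\hat\nu$ be the image under $\Phi$ of the probability measure
\[
\omega_n(2\pi)^{-\frac{n+2}2}\,r^{n+1}e^{-r^2/2}\dd\nu(z)\dd\theta\dd r\,.
\]
It has mean zero, and its variance is the mean of $r^2$, which is $n+2$. By the Jacobian bound, its density with respect to $\mu_{\hat Z}$ is at most $(\omega_n/a)(2\pi)^{-(n+2)/2}e^{-r^2/2}$. Therefore
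\[
\log\frac a{\omega_n}+\frac{n+2}2\log(2\pi e)\leq h(\hat\nu)\leq\frac{n+2}2\log(2\pi e)\,,
\]
where the second inequality is Theorem~\ref{thm:ent} in $\R^{n+2,m}$. Thus $a\leq\omega_n$.

If $a=\omega_n$, then $\hat\nu$ is a centered isotropic Gaussian on a spacelike $(n+2)$-plane $\Pi$. This plane is invariant under rotations of $\R^2$ and contains a point with nonzero $\R^2$-component. Hence $\Pi=T\oplus\R^2$ for a spacelike $n$-plane $T\subset\R^{n,m}$. The law of $\Phi/r$ is uniform on the unit sphere of $\Pi$, and its projection to $T$ is $\nu$. So $\supp\nu$ is the unit ball of $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:diam}}
By scaling, it suffices to show that $\diam S\leq2$ implies $A(S)\leq\omega_n$, with equality only for flat unit balls. We may assume $A(S)>0$.

Apply Proposition~\ref{prp:OT} to $S_0=S/2$ and $S_1=-S/2$. We obtain a compact achronal set
\[
Z\subset\tfrac12(S-S)\subset\{q\leq1\}
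\]
and a probability measure $\nu\leq\mu_Z/A(S)$. The means of the two marginals cancel, so $\nu$ has mean zero. Proposition~\ref{prp:ball} gives $A(S)\leq\omega_n$.

Suppose that $A(S)=\omega_n$. Then $Z$ contains a flat unit ball centered at the origin. After a linear isometry, this ball is $B\times\{0\}$. For every unit vector $e\in\R^n\times\{0\}$, there are $u,u'\in S$ with $u-u'=2e$. For all $p\in S$,
\[
4\Big\langle p-\frac{u+u'}2,e\Big\rangle=q(p-u')-q(p-u)\in[-4,4]\,.
\]
So $\pr S$ has width at most $2$ in every direction, and hence Euclidean diameter at most $2$. The Euclidean isodiametric inequality now gives
\[
\omega_n=A(S)\leq|\pr S|\leq\omega_n\,.
\]
By its equality case, the compact set $\pr S$ is a closed unit ball. Moreover, $J(Df)=1$ almost everywhere on it, so $f$ is constant there. Thus $S$ is a flat unit ball. Conversely, flat balls clearly give equality. \qed

\section{Stability of the isodiametric inequality}\label{sec:stab}

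In this section $n\geq2$, and $C$ denotes constants that depend only on $n$ and $m$.

\subsection{Two Euclidean ingredients}
The first ingredient is the quantitative isodiametric inequality \cite[Theorem~1]{MPP14}. We use it in the following form. If a measurable set $E\subset\R^n$ has Euclidean diameter at most $2$, then there is a unit ball $B'$ with
\begin{equation}\label{eq:MPP}
|E\Delta B'|^2\leq C\,(\omega_n-|E|)\,.
\end{equation}
The second is a trace inequality.

\begin{lem}\label{lem:trace}
If $\psi\in H^1(B)$ is orthogonal in $L^2(B)$ to all affine functions, then
\[
2\int_{\partial B}\psi^2\leq\int_B|D\psi|^2\,.
\]
\end{lem}

\begin{proof}
By density, we may assume that $\psi$ is a polynomial. Expanding in spherical harmonics, we may further assume that $\psi=\phi(r)r^kY(\theta)$, where $Y$ has degree $k$ and $\int_{\partial B}Y^2=1$. An integration by parts gives
\[
\int_B|D\psi|^2=k\,\phi(1)^2+\int_0^1\phi'(r)^2r^{2k+n-1}\dd r\,.
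\]
This settles the case $k\geq2$. For $k\leq1$, orthogonality says that $\int_0^1\phi\,r^{2k+n-1}\dd r=0$. Hence $\phi(1)=\int_0^1\phi'r^{2k+n}\dd r$. By the Cauchy--Schwarz inequality, the last integral in the display is at least $(2k+n+2)\phi(1)^2$.
\end{proof}

\subsection{Compactness modulo the Poincar\'e group}

\begin{lem}\label{lem:compact}
All nonempty compact achronal sets $S$ with $\diam S\leq2$ satisfy $\alpha(S)\leq C$. If $S_j$ are such sets with $\delta(S_j)\to0$, then in frames adapted to $\mu_{S_j}/A(S_j)$ they converge to $B\times\{0\}$ in Hausdorff distance.
\end{lem}

\begin{proof}
If $A(S)=0$, then $\alpha(S)=\omega_n$. Otherwise we work in a frame adapted to $\mu=\mu_S/A(S)$. Since $\mu$ has mean zero, all $u,v\in S$ satisfy
\[
2\langle u,v\rangle=\int\big(q(u-w)+q(v-w)\big)\dd\mu(w)-q(u-v)-2\Var(\mu)\,.
\]
As $0\leq q\leq4$ on $S-S$, we get $|\langle u,v\rangle|\leq4$. Squaring and integrating in $v$, and then in $u$, gives
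\[
\sum_{i=1}^{n+m}c_iu_i^2\leq16\quad\text{for all }u\in S\,,\qquad\sum_{i=1}^{n+m}c_i^2\leq16\,.
\]
Together with $A(S)\leq\omega_n$ and $|Df|^2\leq n$, the second bound shows $\alpha(S)\leq C$.

Suppose that $A(S)\geq\omega_n/2$. Since $h(\mu)=\log A(S)$ and $c_i\leq4$, inequality \eqref{eq:entproj} gives $c_i\geq1/C$ for $i\leq n$. Hence all $u=(x,t)\in S$ satisfy $|x|\leq C$ and $|t|^2=|x|^2-q(u)\leq C$.

Thus every subsequence of $(S_j)$ has a further subsequence with a Hausdorff limit $S_\infty$. The limit is achronal and has diameter at most $2$. By Lemma~\ref{lem:usc}, $A(S_\infty)\geq\omega_n$, so $S_\infty$ is a flat unit ball by Theorem~\ref{thm:diam}.

By Lemma~\ref{lem:usc} again, every weak limit of the measures $\mu_{S_j}$ along this subsequence is bounded above by $\mu_{S_\infty}$. It has the same total mass and therefore equals $\mu_{S_\infty}$. So $\mu_{S_\infty}$ has mean zero, and $x$ and $t$ are uncorrelated under it. This forces $S_\infty=B\times\{0\}$.
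\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
Suppose that the estimate fails. Then there are sets $S_j$ with $\alpha(S_j)^2>j\,\delta(S_j)$. By Lemma~\ref{lem:compact}, $\delta(S_j)\to0$, and in adapted frames there are positive numbers $\eta_j\to0$ such that
\[
|x|\leq1+\eta_j\,,\qquad|t|\leq\eta_j\qquad\text{on }S_j\,.
\]
We mostly drop the index $j$ and assume that it is large. Composing with the nearest point projection onto a ball, we choose the extension $f$ with $|f|\leq\eta$. Set $w=J(Df)\mathbf 1_{\pr S}$. Since the frame is adapted,
\begin{equation}\label{eq:orth}
\int f\,\ell\,w\dd x=0\qquad\text{for all affine functions }\ell:\R^n\to\R\,.
\end{equation}

The idea is to compare two effects. Where $f\neq0$, the set $\pr S$ may extend further than the Euclidean diameter constraint would allow. We show that this gains less area than the slope of $f$ costs.

\emph{Step 1: A star-shaped enlargement.} Let $\Omega$ be the union of $(1-\eta)B$ and all segments from $0$ to points of $\pr S$. Then
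\[
\Omega=\{r\theta\mid\theta\in\partial B,\ 0\leq r\leq R(\theta)\}
\]
for an upper semicontinuous function $R$ with $|R-1|\leq\eta$.

If $x,y\in(1+\eta)B$ and $|x-y|>2$, then $|x|,|y|>1-\eta$. In this case
\[
2(x-y)\cdot x=|x-y|^2+|x|^2-|y|^2\geq4-4\eta\,,
\]
and therefore
\begin{equation}\label{eq:radial}
\frac{x-y}{|x-y|}\cdot\frac x{|x|}\geq\frac{1-\eta}{(1+\eta)^2}\geq1-3\eta\,.
\end{equation}
When $x$ moves radially outward at unit speed, $|x-y|^2$ thus increases at rate at least $4(1-3\eta)$. Meanwhile, $|f(x)-f(y)|^2$ changes at rate at most $4\eta$. Two points of $\Omega$ at distance greater than $2$ can be moved outward in this way to points of $\pr S$. Since $\diam S\leq2$, we conclude that
\begin{equation}\label{eq:hull}
|x-y|^2\leq4+|f(x)-f(y)|^2\qquad\text{for all }x,y\in\Omega\,.
\end{equation}

\emph{Step 2: A Euclidean competitor.} Set $g(\theta)=|f(R(\theta)\theta)|^2$ and
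\[
\Omega'\coloneqq\{r\theta\mid\theta\in\partial B,\ 0\leq r\leq R(\theta)-\tfrac35g(\theta)\}\,.
\]
We claim that $\Omega'$ has Euclidean diameter at most $2$. Suppose that $x,y\in\Omega'$ satisfy $|x-y|>2$. Let $\theta,\vartheta$ be their directions, and set $x_0=R(\theta)\theta$ and $y_0=R(\vartheta)\vartheta$. By \eqref{eq:radial},
\[
|x_0-y_0|>2+\tfrac35(1-3\eta)\big(g(\theta)+g(\vartheta)\big)\,.
\]
On the other hand, \eqref{eq:hull} gives
\[
|x_0-y_0|\leq2+\tfrac14|f(x_0)-f(y_0)|^2\leq2+\tfrac12\big(g(\theta)+g(\vartheta)\big)\,.
\]
For $\eta\leq1/18$ this is a contradiction, which proves the claim. We also note that
\begin{equation}\label{eq:gain}
|\Omega\setminus\Omega'|\leq\tfrac35(1+\eta)^{n-1}\int_{\partial B}g\,.
\end{equation}

\emph{Step 3: The cost of the slope.} Set
\[
\Theta\coloneqq\int_\Omega\big(1-J(Df)\big)\dd x\leq|\Omega|-A(S)\,.
\]
Then $\Theta\to0$. We claim that, along a subsequence,
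\begin{equation}\label{eq:cost}
\int_\Omega\big(|f|^2+|Df|^2\big)\dd x\leq C\Theta\,,\qquad\int_{\partial B}g\leq(1+o(1))\,\Theta\,.
\end{equation}
Since $1-J(P)\geq\|P\|^2/2\geq|P|^2/(2n)$, we have $\int_\Omega|Df|^2\leq2n\Theta$. If $\Theta=0$, then $f$ is constant along almost every radius of $\Omega$. The constant is zero by \eqref{eq:orth}, and \eqref{eq:cost} holds. So assume $\Theta>0$, and set
\[
\varphi=f/\sqrt\Theta\,,\qquad\psi(x)=\varphi((1-\eta)x)\quad\text{for }x\in B\,.
\]
For almost every $\theta$ and all $r\in[1-\eta,R(\theta)]$,
\begin{equation}\label{eq:layer}
|\varphi(r\theta)-\psi(\theta)|^2\leq2\eta\int_{1-\eta}^{R(\theta)}|D\varphi(s\theta)|^2\dd s\,.
\end{equation}
The integral of the right side over $\theta\in\partial B$ is at most $C\eta$.

Let $\bar\psi$ be the mean of $\psi$ over $B$. The Poincar\'e and trace inequalities on $B$, together with \eqref{eq:layer}, give $\|\varphi-\bar\psi\|_{L^2(\Omega)}\leq C$. Then \eqref{eq:orth} with $\ell=1$ gives $|\bar\psi|\leq C$. This proves the first part of \eqref{eq:cost} and shows that the maps $\psi_j$ are bounded in $H^1(B;\R^m)$.

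Along a subsequence, they converge to some $\psi_\infty$ weakly in $H^1(B)$ and strongly in $L^2(B)$ and $L^2(\partial B)$. We have $0\leq w\leq\mathbf 1_{(1+\eta)B}$ and $\int w\to\omega_n$, so $w-\mathbf 1_{(1-\eta)B}\to0$ in $L^2$. By \eqref{eq:orth}, each component of $\psi_\infty$ is therefore orthogonal to all affine functions.

Fix $\varepsilon\in(0,1)$. For $|P|\leq\varepsilon$,
\[
1-J(P)\geq1-e^{-|P|^2/2}\geq\tfrac{1-\varepsilon}2|P|^2\,.
\]
The set $\Omega\cap\{|Df|>\varepsilon\}$ has measure at most $2n\Theta/\varepsilon^2$, which tends to zero. Setting $D\psi_j$ equal to zero on the corresponding subset of $B$ thus does not change its weak limit. Weak lower semicontinuity gives $\frac{1-\varepsilon}2\int_B|D\psi_\infty|^2\leq1$. Let $\varepsilon\to0$. By \eqref{eq:layer} and Lemma~\ref{lem:trace},
\[
\lim_j\frac1\Theta\int_{\partial B}g=\int_{\partial B}|\psi_\infty|^2\leq\frac12\int_B|D\psi_\infty|^2\leq1\,.
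\]
This completes the proof of \eqref{eq:cost}.

\emph{Step 4: Conclusion.} By \eqref{eq:gain} and \eqref{eq:cost}, $|\Omega\setminus\Omega'|\leq\frac23\Theta$ for large $j$ in the subsequence. Moreover, $\Theta\leq|\Omega|-A(S)=\|\mathbf 1_\Omega-w\|_{L^1}$. Therefore
\begin{align*}
\omega_n\delta(S)&=\big(\omega_n-|\Omega'|\big)-|\Omega\setminus\Omega'|+\|\mathbf 1_\Omega-w\|_{L^1}\\
&\geq\big(\omega_n-|\Omega'|\big)+\tfrac13\|\mathbf 1_\Omega-w\|_{L^1}\,.
\end{align*}
By Step 2, both terms in the last line are nonnegative. So each of them is at most $C\delta(S)$, and so are $\Theta$ and $|\Omega\setminus\Omega'|$. Applying \eqref{eq:MPP} to $\Omega'$ yields a unit ball $B'$ with $\|w-\mathbf 1_{B'}\|_{L^1}\leq C\sqrt{\delta(S)}$. By \eqref{eq:cost},
\[
\int_S\big(|t|^2+|Df|^2\big)\dd\mu_S\leq C\delta(S)\,.
\]
A spatial translation of the frame turns $B'$ into $B$. Hence $\alpha(S_j)^2\leq C\delta(S_j)$ for infinitely many $j$, a contradiction. The optimality of the exponent is shown in the next subsection. \qed

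\subsection{Sharpness of the exponent and failure of the isoperimetric inequality}\label{sub:sharp}
Let $\chi(x)=|x|^2-n/(n+2)$, which is orthogonal in $L^2(B)$ to all affine functions. For a unit vector $e\in\R^m$ and $0<\varepsilon\leq1/4$, let $S_\varepsilon$ be the graph of $\varepsilon\chi e$ over $B$. This set is achronal, has diameter $2$, and satisfies $0<\delta(S_\varepsilon)\leq4\varepsilon^2$.

In any other frame, the time coordinate on $S_\varepsilon$ has the form $t'=\ell(x)+\varepsilon\chi(x)e'$. Here $\ell$ is affine, and $e'$ is the time component of the vector $(0,e)$ in that frame. Since $q(0,e)=-1$, we have $|e'|\geq1$. As the area density of $S_\varepsilon$ over $B$ is at least $1/2$, we find
\[
\alpha(S_\varepsilon)^2\geq\frac{\varepsilon^2}2\int_B\chi^2\dd x\geq\frac{\delta(S_\varepsilon)}8\int_B\chi^2\dd x\,.
\]
Letting $\varepsilon\to0$ shows that the exponent $2$ in Theorem~\ref{thm:stab} cannot be lowered.

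Finally, we show that in Theorem~\ref{thm:diam} the diameter cannot be replaced by the boundary area, even near a flat ball. Let $m=1$, and let $Y$ be a homogeneous harmonic polynomial of degree $k\geq2$ with $\int_{\partial B}Y^2=1$. The graph of $\varepsilon Y$ over $B$ has area and boundary area
\[
A_\varepsilon=\omega_n-\frac k2\varepsilon^2+O(\varepsilon^4)\,,\qquad P_\varepsilon=n\omega_n-\frac{k(k+n-2)}2\varepsilon^2+O(\varepsilon^4)\,.
\]
Hence, for small $\varepsilon\neq0$,
\[
\frac{P_\varepsilon^n}{n^n\omega_nA_\varepsilon^{n-1}}=1-\frac{k(k-1)}{2\omega_n}\varepsilon^2+O(\varepsilon^4)<1\,.
\]

\end{document}
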